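\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PB}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfT}{\mathsf{T}}
\DeclareMathOperator{\lk}{lk}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em}

\title{Goldberg's Exact Sequence for Arbitrary Complexes and Subcomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite connected simplicial complex other than a point, an interval, a circle, $S^2$ or $\RP^2$. An proved that the kernel of the strand map $\PB_n(X)\to\pi_1(X)^n$ is normally generated by the braids of a contractible subcomplex exactly when the free part of $X$ is a forest. We remove this hypothesis. For every such $X$ there is a Goldberg sequence $1\to\PB_n(X_0)\to\PB_n(X)\to\Pi_n(X)\to1$, where $X_0$ is contractible and $\Pi_n(X)$ is an explicit graph product, equal to $\pi_1(X)^n$ in the forest case. The kernel of the strand map needs exactly $b\binom n2$ further normal generators, where $b$ is the first Betti number of the free part. The number of contractible subcomplexes needed to generate it normally is an arboricity. We characterise the subcomplexes whose braids normally generate the kernel, and those whose braid groups embed; the latter solves a problem raised by An. We also replace An's criterion for Goldbergness by a counting condition. For finite families of subcomplexes, normal generation is undecidable, already for two strands on a tree.
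\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite connected simplicial complex and let $n\geq2$. We write $F_n(X)\subseteq X^n$ for the space of $n$-tuples of distinct points, and $\PB_n(X)=\pi_1F_n(X)$ for the pure braid group. Recording the homotopy class of each strand gives the \emph{strand map}
\[
\iota_*\colon\PB_n(X)\longrightarrow\pi_1(X)^n,
\]
whose kernel we denote by $K_n(X)$. For $Y\subseteq X$, let $j_*\colon\PB_n(Y)\to\PB_n(X)$ be the induced map, and let $N(Y)$ be the normal subgroup of $\PB_n(X)$ generated by the loops in $F_n(Y)$.

\subsection{The theorems of Goldberg and An}

Goldberg \cite{Gol} proved that, for a disc $D$ in a closed surface $M\not\cong S^2,\RP^2$, the sequence
\[
1\longrightarrow\PB_n(D)\xrightarrow{\,j_*\,}\PB_n(M)\xrightarrow{\,\iota_*\,}\pi_1(M)^n\longrightarrow1
\]
is exact. Here and below, exactness in the middle means that the kernel is the normal closure of the image.

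An \cite{An} calls $X$ \emph{weakly Goldberg} if $K_n(X)=N(X_0)$ for some contractible subcomplex $X_0$, a \emph{witness}, and \emph{Goldberg} if there is a witness with $j_*$ injective. We adopt the standing assumption of that paper, where the excluded cases are settled.

\begin{assumption}\label{ass}
The complex is finite and connected, and it is not homeomorphic to a point, an interval, $S^1$, $S^2$ or $\RP^2$.
\end{assumption}

\begin{theorem}[{An \cite[Thms.~1.15 and 1.16]{An}}]\label{thm:An}
Under Assumption~\ref{ass}, $X$ is weakly Goldberg if and only if its free part is a forest. It is Goldberg if and only if it has an admissible tree.
\end{theorem}

The free part is recalled below. An admissible tree is a certain embedded tree, whose definition we shall not need. The theorem leaves three questions open.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item What is $K_n(X)$ when the free part has a cycle? Among graphs satisfying Assumption~\ref{ass}, the theorem describes the kernel only for trees.
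\item For which \emph{pairs} $Y\subseteq X$ is $K_n(X)=N(Y)$, and for which is $j_*$ injective? The embedding problem is posed in \cite[Rem.~1.8]{An}. Its answer is known for subgraphs \cite{Abr} and for subsurfaces \cite{PR}.
\item Can Goldbergness be tested numerically, without a search through embedded trees?
\end{enumerate}
We answer all three. From now on $X$ satisfies Assumption~\ref{ass}, and a subcomplex means a subcomplex of a subdivision.

\subsection{Free graphs and thick components}

A \emph{direction} at $x\in X$ is a component of the link $\lk_X(x)$. It is \emph{thin} if it is a point and \emph{thick} otherwise. The number of directions is the \emph{valency}. A \emph{node} is a point of valency at least $3$, or a point of valency $2$ with a thick direction.

The \emph{free part} $\sfF_X$ is the union of the nodes and of the edges lying in no triangle. The nodes cut these edges into \emph{chains}. A chain is \emph{inner} if both its ends are nodes, possibly equal, and \emph{pendant} otherwise. The nodes and inner chains form a multigraph $\Gamma_X\simeq\sfF_X$, the \emph{free graph}. A node is \emph{essential} unless it has valency $2$ and is an end of a pendant chain.

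An \emph{attachment} is a pair $(v,L)$ of a node and a thick direction at it. A \emph{thick component} $\Sigma$ is a component $\Sigma^\circ$ of $X\setminus\sfF_X$, compactified by one point for each attachment directed into it. (These are the unwrapped thick components of \cite{An}.) Attaching an interval, a \emph{whisker}, at each of these points gives the \emph{block} $\Sigma^+$. We call $\Sigma$ and $\Sigma^+$ \emph{flat} if $\Sigma$ is a surface with all attachments on its boundary, and \emph{solid} otherwise.

An attachment $a$ is \emph{exposed} if it lies on the boundary of a surface $\Sigma$ which also has an interior attachment. In that case let $R(a)$ be the set of components of $\sfF_X$ that contain $a$ or an interior attachment of $\Sigma$. Our counting condition is
\begin{equation}\label{star}\tag{$\star$}
\Bigl|\bigcup_{a\in I}R(a)\Bigr|>|I|\qquad\text{for every non-empty set $I$ of exposed attachments.}
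\end{equation}
It holds vacuously for graphs and manifolds. It fails for An's example of a disc with an edge joining a boundary point to an interior point.

\subsection{Main results}\label{ssec:main}

Fix a maximal forest $\Phi\subseteq\Gamma_X$. It omits $b=b_1(\sfF_X)$ inner chains; let $S=\{z_1,\dots,z_b\}$ consist of one interior point of each. Then $X\setminus S$ is connected, and
\[
\pi_1(X)=G*\langle t_1\rangle*\dots*\langle t_b\rangle,\qquad G=\pi_1(X\setminus S).
\]
Let $\Pi_n(X)$ be the quotient of the free product of $n$ copies of this group by the relations
\[
[G^{(i)},G^{(j)}]=[G^{(i)},t_k^{(j)}]=[t_k^{(i)},t_l^{(j)}]=1\qquad(i\neq j,\ k\neq l).
\]
Adding the relations $[t_k^{(i)},t_k^{(j)}]=1$ gives $\pi_1(X)^n$. In particular $\Pi_n(X)=\pi_1(X)^n$ when $\sfF_X$ is a forest.

\begin{theorem}[The exact sequence]\label{thm:seq}
The strand map factors through a surjection $\theta\colon\PB_n(X)\to\Pi_n(X)$ with the following properties.
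\begin{enumerate}
\item There is a contractible subcomplex $X_0\subseteq X$ with $\ker\theta=N(X_0)$.
\item Such an $X_0$ can be chosen with $j_*$ injective if and only if \eqref{star} holds.
\item Condition \eqref{star} can always be achieved by attaching whiskers to $X$, without changing $\PB_n(X)$ or $\theta$.
\end{enumerate}
Thus for every $X$ there are a contractible finite complex $X_0$ and an exact sequence
\[
1\longrightarrow\PB_n(X_0)\longrightarrow\PB_n(X)\xrightarrow{\ \theta\ }\Pi_n(X)\longrightarrow1.
\]
\end{theorem}

Call a connected subcomplex $Y$ \emph{$\pi_1$-null} if $\pi_1(Y)\to\pi_1(X)$ is trivial.

\begin{theorem}[Sharp bounds]\label{thm:sharp}
Let $X_0$ be as in Theorem~\ref{thm:seq}\textup{(i)}.
\begin{enumerate}
\item $K_n(X)$ is normally generated in $\PB_n(X)$ by $N(X_0)$ and $b\binom n2$ commutators. For no $\pi_1$-null subcomplex $Y$ is it normally generated by $N(Y)$ and fewer elements.
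\item For $k\geq1$, there are contractible subcomplexes $Y_1,\dots,Y_k$ with $K_n(X)=N(Y_1)\cdots N(Y_k)$ if and only if $\Gamma_X$ is a union of $k$ forests. If \eqref{star} holds, the $Y_i$ can then be chosen with $j_*$ injective.
\end{enumerate}
\end{theorem}

By Nash-Williams's arboricity theorem \cite{NW}, the condition in (ii) says that any $m\geq1$ nodes span at most $k(m-1)$ inner chains. The case $k=1$ is the first half of Theorem~\ref{thm:An}. Combined with Theorem~\ref{thm:seq}(ii), it gives a numerical form of the second half.

\begin{corollary}[Goldbergness]
$X$ is Goldberg if and only if $\sfF_X$ is a forest and \eqref{star} holds.
\end{corollary}

For graphs, $G$ is trivial and \eqref{star} is vacuous, so the two theorems read as follows.

\begin{corollary}[Graph case]
If $X$ is a graph, then for a suitable subtree $X_0$ the quotient $\PB_n(X)/N(X_0)$ is the right-angled Artin group on generators $t_k^{(i)}$, with $1\le i\leq n$ and $1\le k\leq b_1(X)$, in which two generators commute when both of their indices differ. The least number of subtrees whose braids normally generate $K_n(X)$ is the least $k\geq1$ for which $\Gamma_X$ is a union of $k$ forests.
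\end{corollary}

For example, the complete graph on $m\geq4$ vertices needs exactly $\lceil m/2\rceil$ subtrees. For the lollipop no family of subtrees suffices.

We turn to pairs $Y\subseteq X$. For each thick component $\Sigma$ of $X$, take the closure of $Y\cap\Sigma^\circ$ in $\Sigma$, and add the whisker at $(v,L)$ whenever $\lk_Y(v)$ meets both $L$ and its complement. (We put $\lk_Y(v)=\varnothing$ if $v\notin Y$.) The components of the resulting subcomplex of $\Sigma^+$ are the \emph{pieces} of $Y$.

\begin{theorem}[Weak witnesses]\label{thm:weak}
Let $Y\subseteq X$ both satisfy Assumption~\ref{ass}. Then $N(Y)=K_n(X)$ if and only if $Y$ is $\pi_1$-null and
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $Y$ contains every inner chain of $X$, and $\lk_Y(v)$ meets every direction at every essential node $v$ of $X$;
\item no piece of $Y$ is an arc.
\end{enumerate}
\end{theorem}

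\begin{theorem}[Embeddings]\label{thm:emb}
Let $Y\subseteq X$ both satisfy Assumption~\ref{ass}. Then $j_*\colon\PB_n(Y)\to\PB_n(X)$ is injective if and only if
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item for no attachment $(v,L)$ of $X$ do both $\lk_Y(v)\cap L$ and $\lk_Y(v)\setminus L$ have two or more components;
\item every piece $Z\subseteq\Sigma^+$ is one of the following: an arc; a block of the same kind (flat or solid) as $\Sigma$, with $\pi_1(Z)\to\pi_1(\Sigma^+)$ injective; or, if $n=2$ and $\Sigma$ is flat, a tripod.
\end{enumerate}
\end{theorem}

One would like a common extension of Theorems~\ref{thm:sharp}(ii) and~\ref{thm:weak}, recognising the \emph{families} of subcomplexes that normally generate the kernel. No effective criterion of this kind exists.

\begin{theorem}[Families]\label{thm:und}
No algorithm decides, given a finite tree $X$ and subtrees $Y_1,\dots,Y_k$, whether $K_2(X)=N(Y_1)\cdots N(Y_k)$.
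\end{theorem}

\subsection{Techniques and organisation}

Our main tool, in Section~\ref{sec:cut}, is the space of configurations in which collisions are forbidden only at finitely many points. It is a relative of the configuration spaces with sinks of Chettih and L\"utgehetmann \cite{CL}. The lower bounds of Section~\ref{sec:low} come from linking numbers, which are close to the intersection forms of Barnett and Farber \cite{BF}. On free edges they agree with An's Heisenberg invariants. Sections~\ref{sec:weak}--\ref{sec:left} prove Theorems~\ref{thm:seq}, \ref{thm:sharp}, \ref{thm:weak} and~\ref{thm:emb}, and Section~\ref{sec:und} proves Theorem~\ref{thm:und}.

Several ideas are taken from \cite{An}: shuffle braids, the reduction to simple complexes, the normal form argument of Lemma~\ref{lem:faith}, and the use of regular neighbourhoods of trees that reach the non-surface points. For contractible $Y$, the necessity of (W1) and (W2) is essentially contained in \cite[\S5]{An}.

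\section{Preliminaries}

\subsection{Braid groups of complexes}

We suppress basepoints. Shortening a pendant chain, or deleting its tip, does not change the homotopy type of a configuration space. We may therefore treat a complex cut at points with only thin directions as a finite complex.

Write $\sfS_k$ for the star with $k$ arms and $\sfH$ for the tree shaped like that letter. Two strands on one arm of a tripod $\sfS_3$ can swap places by using the other two arms; we call this braid an \emph{exchange}. We use the following known facts.

\begin{proposition}\label{prop:facts}
Let $Z$ be a connected complex of positive dimension.
\begin{enumerate}
\item The unordered configuration spaces of $Z$ are connected. If $Z$ contains a tripod, that is, if $Z$ is not an interval or a circle, then every $F_m(Z)$ is connected and its strand map is onto \textup{\cite[Lem.~2.3, Thm.~4.6]{An}}.
\item $\PB_n(\sfS_k)$ is free, of rank $k^2-3k+1$ when $n=2$ and $k\geq3$, and $\PB_2(\sfH)$ is free of rank $3$. For a tripod in a disc $D$, an exchange is a half twist and $\PB_n(\sfS_3)\to\PB_n(D)$ is onto \textup{\cite[Exs.~2.2, 2.6, 3.10, Lem.~3.21]{An}}.
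\item Attaching a whisker at a point with connected link induces a surjection on $\PB_n$ \textup{\cite[Lem.~3.23]{An}}.
\item If $Z$ is a compact subsurface in the interior of a compact connected surface $M\not\cong S^2,\RP^2$, and no component of $\overline{M\setminus Z}$ is a disc, then $\PB_n(Z)\to\PB_n(M)$ is injective \textup{\cite[\S2]{PR}}.
\end{enumerate}
\end{proposition}

\subsection{Blocks and pieces}\label{ssec:blocks}

A connected complex containing a tripod is a block exactly when it has no essential node.

All vertex links in a thick component $\Sigma$ are connected and of positive dimension. Hence any two triangles of $\Sigma$ are joined by a \emph{gallery}, a sequence of triangles in which consecutive ones share an edge. If $\Sigma$ is not a surface, then after subdivision some edge lies in three triangles. So every solid block contains a \emph{thumbtack}, a disc with an arc attached at an interior point. In particular, a block embedded in a surface is flat.

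If $\Sigma$ is flat, let $M$ be $\Sigma$ with an outer collar containing the whiskers in its interior. The inclusions $\Sigma\subseteq\Sigma^+\subseteq M$ are invertible up to isotopy, so they induce isomorphisms of braid groups.

A piece of $Y$ without whiskers is homeomorphic to $Y$. Hence, if $Y$ satisfies Assumption~\ref{ass}, each piece is an arc or satisfies that assumption too.

\subsection{Resolutions}\label{ssec:res}

\begin{proposition}[{An--Park \cite[Props.~3.1, 3.11, 3.12]{AP}; see \cite[\S2.2.1]{An}}]\label{prop:res}
Let $\lk_Z(v)=A\sqcup B$, where $A$ and $B$ are non-empty unions of directions. Form $Z'$ by separating the cones on $A$ and $B$ and joining their apices by a new edge, and let $q\colon Z'\to Z$ collapse this edge. Lifting braids, with at most one strand on the new edge at a time, defines a surjection $q^*\colon\PB_n(Z)\to\PB_n(Z')$ compatible with the strand maps. It is an isomorphism if $A$ or $B$ is connected.
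\end{proposition}

A complex is \emph{simple} if, for every attachment $(v,L)$, the complement of $L$ in $\lk(v)$ is one point. If $(v,L)$ violates this in $X$, we \emph{resolve} it by applying Proposition~\ref{prop:res} with $A=L$. Finitely many resolutions make $X$ simple. A resolution does not change $\PB_n(X)$, the blocks or condition \eqref{star}. It adds to $\Gamma_X$ a new vertex and an edge leading to it, which we include in $\Phi$.

Let $Y\subseteq X$. Put $Y'=q^{-1}(Y)$ if $\lk_Y(v)$ meets both $L$ and its complement. Otherwise let $Y'$ be the homeomorphic copy of $Y$ in $X'$ that avoids the open new edge. The map $\PB_n(Y)\to\PB_n(Y')$ is onto, so $q^*N(Y)=N(Y')$. The pieces and the homotopy type of $Y$ are unchanged, as are $\pi_1$-nullity and (W1). If $Y$ satisfies (E1), then so does $Y'$, and $\PB_n(Y)\to\PB_n(Y')$ is an isomorphism.

In a simple complex we identify $\Sigma^+$ with a small regular neighbourhood of $\Sigma$. The components of $Y\cap\Sigma^+$ are then the pieces of $Y$, and possibly some bare whiskers.

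\section{Allowing collisions}\label{sec:cut}

\subsection{The kernel of a block}

\begin{lemma}\label{lem:block}
Let $Z=\Sigma^+$ be a block. Then $K_n(Z)=N(T)$ for every tripod $T\subseteq Z$. If $Z$ is solid, then $K_n(Z)=1$.
\end{lemma}

\begin{proof}
Stratify $\Sigma^n$ according to the open simplices $\sigma_1,\dots,\sigma_n$ containing the coordinates, and according to which coordinates coincide. A stratum of codimension $c$ in $\sigma_1\times\dots\times\sigma_n$ has a neighbourhood which is its product with the cone on the join
\[
\Lambda=S^{c-1}*\lk\sigma_1*\dots*\lk\sigma_n .
\]
Add the collision strata to $F_n(\Sigma)$ in order of decreasing dimension. Suppose that two coordinates coincide in $\sigma$. If $\dim\sigma=0$, then $\Lambda$ has two non-empty connected factors. If $\dim\sigma=1$, it has three non-empty factors. In both cases it is simply connected. If $\dim\sigma\geq2$, then $c\geq2$, and $\Lambda$ is simply connected unless $c=2$ and all the links are empty. In this last case $\Lambda$ is a circle, representing a small full twist of two strands in the triangle $\sigma$.

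By van Kampen's theorem these twists normally generate $K_n(\Sigma)$. The resting strands can be moved into $\sigma$, so $K_n(\Sigma)$ is generated by the groups $N(\sigma)$. Two triangles with a common edge form a disc, and so give the same group. Using galleries, $K_n(\Sigma)=N(\sigma)$ for any one triangle $\sigma$. By Proposition~\ref{prop:facts}(iii), also $K_n(Z)=N(\sigma)$.

If $Z$ is flat, take a disc neighbourhood $D$ of $T$ in $M$. Then $N(T)=N(D)=N(\sigma)$ by Proposition~\ref{prop:facts}(ii). If $Z$ is solid, take $\sigma$ in the disc of a thumbtack. Each Artin generator of the pure braid group of this disc is freely homotopic to a small loop of one strand around another, the latter resting at the foot of the arc. Move the resting strand up the arc and contract the loop. Hence $N(\sigma)=1$.
\end{proof}

\subsection{Cutting at inner chains}

For a closed set $C\subseteq X$ put
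\[
F_n(X;C)=\{(x_1,\dots,x_n)\in X^n:\ x_i\notin C\text{ whenever }x_i=x_j\text{ with }i\neq j\}.
\]
Let $\theta_C\colon\PB_n(X)\to\pi_1F_n(X;C)$ be induced by inclusion. A map is \emph{$1$-connected} if it is bijective on $\pi_0$ and surjective on every $\pi_1$.

\begin{lemma}\label{lem:cover}
Let $U\subseteq V$ be open subsets of a polyhedron, with $U$ connected, and let $\{O_t\}$ be an open cover of $V$. Suppose that $U\cap O\to O$ is $1$-connected for every finite intersection $O$ of the $O_t$. Then $U\to V$ is $1$-connected, and its kernel on $\pi_1$ is normally generated by the loops in the sets $U\cap O_t$ that are null-homotopic in $O_t$.
\end{lemma}

\begin{proof}
A map is $1$-connected exactly when the pull-back of covering spaces along it is fully faithful. In that case, a covering is a pull-back exactly when the kernels on $\pi_1$ act trivially on its fibres. Morphisms of coverings glue over open covers, which gives the first claim.

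Now take the covering of $U$ corresponding to the normal closure of the listed loops. It extends over each $O_t$. Full faithfulness on double and triple intersections provides gluing maps that satisfy the cocycle condition. So the covering extends over $V$, which gives the second claim.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $C$ consist of one interior point from each of some inner chains. Then $\theta_C$ is onto, and its kernel is normally generated by the images of the groups $K_n(B)$, where $B$ runs over the components of $X\setminus C$.
\end{proposition}

\begin{proof}
Let $J$ be a union of small closed intervals around the points of $C$. Shrinking $J$ changes $F_n(X;J)$ by an isotopy, and these spaces exhaust $F_n(X;C)$. We may therefore work with $F_n(X;J)$.

Choose disjoint sets $W_0,\dots,W_n$, each consisting of one interior point of every interval of $J$. Any $n$ points miss one of these sets. Hence the open sets $O_t\subseteq F_n(X;J)$ of configurations missing $W_t$ form a cover. A finite intersection of them consists of the configurations missing a union $W$ of some $W_t$. It is a disjoint union of products of spaces $F_m(B;J\cap B)$, with one factor for each component $B$ of $X\setminus W$.

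If $B\subseteq J$, the factor equals $F_m(B)$. Otherwise $B$ is a component of $X\setminus C$, up to the lengths of its ends, and it contains a tripod. Pushing the ends off $J$ shows that $F_m(B;J\cap B)\to B^m$ is a homotopy equivalence. By Proposition~\ref{prop:facts}(i), the map $F_m(B)\to F_m(B;J\cap B)$ is then $1$-connected, with kernel $K_m(B)$.

By Lemma~\ref{lem:cover}, $\theta_C$ is onto, and its kernel is normally generated by elements of the groups $K_m(B)$ with the other $n-m$ strands resting outside $B$. These strands can be moved into the ends of $B$ without meeting the others, which gives an element of $K_n(B)$. Conversely, $\theta_C$ kills $K_n(B)$ because $B^n\subseteq F_n(X;C)$.
\end{proof}

\begin{lemma}\label{lem:mer}
For $C$ as above, the kernel of $\pi_1F_n(X;C)\to\pi_1(X)^n$ is normally generated by loops in the spaces $F_n(I_z;\{z\})$, where $z\in C$ and $I_z$ is a small interval around $z$.
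\end{lemma}

\begin{proof}
Stratify $X^n\setminus F_n(X;C)$ according to which strands collide at which points of $C$. A stratum involving $k$ strands has normal link $S^{k-1}$. As in Lemma~\ref{lem:block}, the kernel is normally generated by the meridians of the strata with $k=2$. In such a meridian two coordinates circle $(z,z)$ in $I_z^2$, while the others rest off $C$. Move the latter into $I_z$, one at a time, along paths in $X\setminus\{z\}$.
\end{proof}

\begin{proposition}\label{prop:Pi}
For the set $S$ of Section~\ref{ssec:main} we have $\pi_1F_n(X;S)\cong\Pi_n(X)$, compatibly with the maps to $\pi_1(X)^n$.
\end{proposition}

\begin{proof}
The space $X$ is homotopy equivalent to a wedge $X'$ of a one-vertex CW complex with fundamental group $G$ and of $b$ circles, the $k$-th containing $z_k$. The equivalences and homotopies can be chosen so that each $z_k$ is always its own only preimage. Hence $F_n(X;S)\simeq F_n(X';S)$.

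Parametrise the $k$-th circle by $s\in[-1,1]$, with $z_k$ at $0$, and put $|s|=1$ for strands elsewhere. The second smallest value $r$ of $|s|$ among the strands is positive and continuous. Replace each $s$ by $s/r$, truncated to $[-1,1]$, and interpolate linearly. Doing this for every $k$ deformation retracts $F_n(X';S)$ onto the union of those product cells of $(X')^n$ in which none of the $b$ circles occurs twice. The $2$-skeleton of this complex presents $\Pi_n(X)$.
\end{proof}

We define $\theta=\theta_S$. It is onto, and its kernel is the normal closure of the image of $K_n(X\setminus S)$. In particular this kernel is preserved by resolutions.

\section{Lower bounds: linking numbers}\label{sec:low}

Let $x\in X$, $i<j$ and $\beta\in K_n(X)$. The loop $(\beta_i,\beta_j)$ avoids $(x,x)$ and bounds a disc in $X^2$. The class of this disc is
\[
\lambda_x^{ij}(\beta)\in H_2\bigl(X^2,X^2\setminus\{(x,x)\}\bigr)\cong\widetilde H_0(\lk x)\otimes\widetilde H_0(\lk x).
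\]
It does not depend on the disc, since $\pi_2(X^2)$ is generated by spheres in $X\times\{y\}$ and $\{y\}\times X$ with $y\neq x$. So $\lambda_x^{ij}$ is a homomorphism, and it is invariant under conjugation by $\PB_n(X)$. Its values are integer matrices indexed by the directions at $x$, with zero row and column sums. If $x$ is interior to a chain, the product orientation identifies the target with $\Z$.

\begin{lemma}\label{lem:link}
For $x$ interior to an inner chain $e$, the map $\lambda_e^{ij}=\lambda_x^{ij}$ depends only on $e$. Moreover, let $Y$ be $\pi_1$-null.
\begin{enumerate}
\item If $e\not\subseteq Y$, or if $e$ lies in a pendant chain of $Y$, then $\lambda_e^{ij}$ vanishes on $N(Y)$.
\item If inner chains $e,e'$ of $X$ lie in one chain of $Y$, then $\lambda_e^{ij}=\lambda_{e'}^{ij}$ on $N(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_x\colon X\to\R/\Z$ wrap a small interval around $x$ once round the circle, with $f_x(x)=\frac12$, and send everything else to $0$. The loop $(f_x\beta_i,f_x\beta_j)$ lies in the torus punctured at $(\frac12,\frac12)$. The number $\lambda_x^{ij}(\beta)$ is the degree over the puncture of any disc that this loop bounds in the torus. It thus depends only on the free homotopy class of the loop in the punctured torus, and not on the orientation of the interval.

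Sliding the interval along $e$ proves the first claim. For a braid in $Y$ we need $f_x$ only on $Y$, so the interval may slide along a whole chain of $Y$, and off the end of a pendant one. If $e\not\subseteq Y$, it may be chosen disjoint from $Y$.
\end{proof}

Suppose that $X$ is simple, and let $e$ be an inner chain with ends $v,w$. Choose small tripods at $v$ and $w$, each with an arm along the corresponding end of $e$, and let $\tau_v,\tau_w$ be exchanges on them. Let $\rho$ slide strands $i$ and $j$ along $e$ from the first tripod to the second. The other strands rest away from $e$ and the tripods. Either of the pure braids
\[
\gamma_e^{ij}=\rho\,\tau_w\,\rho^{-1}\tau_v^{\pm1}
\]
is called a \emph{shuffle across $e$}. Its strands are null-homotopic. They cross the middle of $e$ in the order $i,j,i^{-1},j^{-1}$, up to interchanging $i$ and $j$, and they cross the middle of no other inner chain. Therefore
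\begin{equation}\label{eq:dual}
\lambda_e^{ij}(\gamma_e^{ij})=\pm1,\qquad\lambda_{e'}^{kl}(\gamma_e^{ij})=0\quad\text{for }(e',k,l)\neq(e,i,j).
\end{equation}

\begin{definition}
A subcomplex $Y$ \emph{straddles} an inner chain $e$ of $X$ if $e$ lies in an inner chain of $Y$ that contains no other inner chain of $X$.
\end{definition}

\begin{lemma}\label{lem:force}
Let $X$ be simple, and let $Y$ be $\pi_1$-null and contain a tripod.
\begin{enumerate}
\item If $N(Y)$ contains a shuffle across $e$, then $Y$ straddles $e$. Moreover, the whisker of any attachment at an end of $e$ lies in a piece of $Y$ which is not an arc.
\item If $N(Y)=K_n(X)$, then $Y$ contains a neighbourhood of every node of valency at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from Lemma~\ref{lem:link} and \eqref{eq:dual}. Follow the chain of $Y$ containing $e$ towards an attachment on $\Sigma$. Once in $\Sigma$ it cannot leave: entering a pendant chain of $X$ would make it pendant, and it contains no second inner chain. So it ends in $\Sigma$, at a node of $Y$. This is also a node of the piece.

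(ii) Suppose that $\lk_Y(v)$ misses a direction $d$ at such a node $v$. Then $Y$ misses a short open interval $I$ adjacent to $v$ in that direction. The component $X_1$ of $X\setminus I$ containing $Y$ is $\pi_1$-injective in $X$. For braids in $Y$, the discs defining $\lambda_v^{12}$ can therefore be chosen in $X_1^2$. So row $d$ of $\lambda_v^{12}$ vanishes on $N(Y)$.

Now take a tripod at $v$ with an arm in direction $d$. In the link $\lk v*\lk v$ of $(v,v)$, the square of its exchange runs once round the hexagon formed by the ordered pairs of distinct arms. This element of $K_n(X)$ has entries $\pm1$ in row $d$, a contradiction.
\end{proof}

\section{Characterisation of weak witnesses}\label{sec:weak}

\subsection{Generating the kernel}

\begin{proposition}\label{prop:gen}
Let $X$ be simple and let $Y_1,\dots,Y_k$ be $\pi_1$-null. Suppose that every node of valency at least $3$ has a neighbourhood in some $Y_i$, that every block $\Sigma^+$ contains a tripod of some $Y_i$, and that every inner chain is straddled by some $Y_i$. Then $K_n(X)=N(Y_1)\cdots N(Y_k)$.
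\end{proposition}

\begin{proof}
Write $N\subseteq K_n(X)$ for the product. Let $C$ consist of one interior point of every inner chain. Since $X$ is simple, each component of $X\setminus C$ is a star or a block. By Lemma~\ref{lem:block} and Proposition~\ref{prop:cut}, $N$ contains $\ker\theta_C$.

Let $z\in C$ lie on a chain straddled by $Y_i$. The inner chain of $Y_i$ through $z$ has distinct ends, since a loop crossing $z$ once is not null-homotopic in $X$. Add two short arcs of $Y_i$ at each end. This gives a copy of $\sfH$ in $Y_i$, with $z$ on its bar and $\sfH\cap C=\{z\}$. By Proposition~\ref{prop:cut} applied to $\sfH$, the map $\PB_n(\sfH)\to\pi_1F_n(\sfH;\{z\})$ is onto. Hence $\theta_C(N)$ contains all loops in $F_n(I_z;\{z\})$. Lemma~\ref{lem:mer} now gives $N=K_n(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Section~\ref{ssec:res} we may assume that $X$ is simple.

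Suppose that $Y$ is $\pi_1$-null and satisfies (W1) and (W2). Then $Y$ contains a neighbourhood of each node of valency at least $3$. A thick component with an attachment at an essential node carries a piece of $Y$, hence a tripod. If a thick component has no such attachment, then $X$ is a block, and $Y$ contains a tripod by assumption.

Next follow an inner chain of $X$ within $Y$, in either direction. We reach either a node of valency at least $3$, which is a node of $Y$, or a whisker of a piece. The piece is not an arc, so we meet a node of $Y$ before leaving it. Thus $Y$ straddles every inner chain, and Proposition~\ref{prop:gen} applies.

Conversely, let $N(Y)=K_n(X)$. The strand map of $Y$ is onto, so $Y$ is $\pi_1$-null. An essential node has valency at least $3$ or is an attachment at the end of an inner chain. So Lemma~\ref{lem:force} gives (W1). It also gives (W2) for pieces with a whisker along an inner chain. Any other piece is all of $Y$, up to the lengths of its whiskers, and so is not an arc.
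\end{proof}

\subsection{The exact sequence and the sharp bounds}\label{ssec:XT}

Let $B$ be the complex obtained from $X$ by deleting small open intervals around $S$. It is connected, and its free graph is $\Phi$. Let $\sfT\supseteq\Phi$ be a maximal tree in the $1$-skeleton of a subdivision of $B$, and let $X_\sfT$ be its regular neighbourhood in $B$. Then $X_\sfT$ is contractible and contains a neighbourhood of every vertex.

The preimage of $\sfT$ in a thick component is a spanning forest. The pieces of $X_\sfT$ are regular neighbourhoods of the trees of this forest, with whiskers at all the attachments they contain. The frontier of a regular neighbourhood is collared, so these neighbourhoods have connected links. Hence \emph{the pieces of $X_\sfT$ are contractible blocks}.

\begin{proof}[Proof of Theorem~\ref{thm:seq}\textup{(i)}]
By Theorem~\ref{thm:weak} for the pair $X_\sfT\subseteq B$, the braids of $X_\sfT$ normally generate $K_n(B)$. By Proposition~\ref{prop:cut}, $\ker\theta=N(X_\sfT)$.
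\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $Y$ is $\pi_1$-null, the inner chains contained in $Y$ form a forest, because a cycle of $\Gamma_X$ is not null-homologous in $X$.

(i) The kernel of $\Pi_n(X)\to\pi_1(X)^n$ is normally generated by the $b\binom n2$ commutators $[t_k^{(i)},t_k^{(j)}]$, which lift to commutators in $\PB_n(X)$. For the lower bound, resolve $X$. At least $b$ inner chains are not contained in $Y$. By \eqref{eq:dual} and Lemma~\ref{lem:link}(i), their linking numbers give a conjugation-invariant surjection $K_n(X)/N(Y)\to\Z^{b\binom n2}$.

(ii) Suppose that $K_n(X)=N(Y_1)\cdots N(Y_k)$. By \eqref{eq:dual} and Lemma~\ref{lem:link}(i), applied after resolving $X$, every inner chain lies in some $Y_i$. So $\Gamma_X$ is a union of $k$ forests.

Conversely, extend $k$ such forests to maximal ones, and construct $Y_i=X_{\sfT_i}$ from the $i$-th. After resolving $X$, each $Y_i$ contains a neighbourhood of every node and a tripod in every block. It straddles the chains of its forest and all the new edges. So Proposition~\ref{prop:gen} applies. The assertion on injectivity follows from Proposition~\ref{prop:suff} below.
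\end{proof}

\section{Characterisation of embeddings}\label{sec:emb}

\subsection{A local-to-global criterion}

Call an inclusion \emph{faithful} if it is $\pi_1$-injective on $F_m$, at every basepoint, for all $m\leq n$. The next lemma is the argument of \cite[\S8.2]{An}, without the hypothesis that the subcomplex is a witness.

\begin{lemma}\label{lem:faith}
Let $Y\subseteq Z$ be possibly disconnected complexes without isolated points, and let $x\in Z$ have only thin directions.
\begin{enumerate}
\item The inclusion $Z\setminus\{x\}\subseteq Z$ is faithful.
\item If $Y\setminus\{x\}\subseteq Z\setminus\{x\}$ is faithful, then so is $Y\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Prop.~3.1]{An}, $F_m(Z)$ is homotopy equivalent to the following graph of spaces. The vertex spaces of the first kind are the components of $F_m(Z\setminus\{x\})$. Those of the second kind are the components of $m$ copies of $F_{m-1}(Z\setminus\{x\})$, the $i$-th describing configurations with strand $i$ at $x$. For each $i$ and each direction $d$ there is a cylinder on the $i$-th copy. One end is attached by the identity. The other is attached by the map $s=s_{i,d}$ which inserts strand $i$ next to $x$ in direction $d$.

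The map $\varphi$ forgetting strand $i$ is a left homotopy inverse of $s$. All attaching maps are therefore $\pi_1$-injective, and (i) follows from the normal form theorem for graphs of groups \cite{Ser}.

For (ii) we may assume by (i) that $x\in Y$, so that the model for $Y$ lies in the model for $Z$. Represent a non-trivial braid of $Y$ by a reduced loop. If the loop crosses no cylinder, it survives by the hypothesis and (i). Otherwise it suffices to show that it stays reduced in the model for $Z$.

Two consecutive crossings can cancel only if they have the same $i$ and $d$. At a vertex space of the second kind this already means that they cancel for $Y$. At one of the first kind, cancellation for $Z$ means that the path $g$ between the crossings is homotopic in $F_m(Z\setminus\{x\})$, relative to its ends, to a path $s(h)$. Then $h\simeq\varphi(g)$, so $g\simeq s\varphi(g)$. Both $g$ and $s\varphi(g)$ lie in $F_m(Y\setminus\{x\})$, and by faithfulness they are homotopic there. So the crossings cancel for $Y$, a contradiction.
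\end{proof}

\begin{proposition}\label{prop:ltg}
Let $Y\subseteq X$ satisfy Assumption~\ref{ass}, with $X$ simple. Then $j_*$ is injective if and only if $\PB_n(Z)\to\PB_n(\Sigma^+)$ is injective for every piece $Z\subseteq\Sigma^+$.
\end{proposition}

\begin{proof}
Cut $X$ and $Y$ at the tips of all whiskers and at all nodes of $X$ of valency at least $3$. Then $X$ falls into blocks and arcs, and $Y$ falls into pieces and arcs. By Lemma~\ref{lem:faith}(i), $\PB_n(Z)$ embeds in $\PB_n(Y)$. This proves necessity.

For sufficiency, suppose first that some piece has no whisker. Then it equals $Y$, and Lemma~\ref{lem:faith}(i) for $X$ gives the result. Otherwise every piece has a whisker, at whose tip extra strands can be parked. Parking is split injective on braid groups and commutes with inclusion, so each $Z\subseteq\Sigma^+$ is faithful. A braid of the cut complex $Y$ is a tuple of braids of its components, and each entry is recovered by forgetting strands. Hence the cut pair is faithful. Now undo the cuts one at a time, using Lemma~\ref{lem:faith}(ii).
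\end{proof}

\subsection{Subcomplexes of a block}

\begin{proposition}\label{prop:piece}
Let $Z\subseteq\Sigma^+$ both satisfy Assumption~\ref{ass}. Then $\PB_n(Z)\to\PB_n(\Sigma^+)$ is injective if and only if $Z$ is one of the complexes listed in \textup{(E2)}.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is solid. By Lemma~\ref{lem:block}, the map is the composite of the surjective strand map of $Z$ with $\pi_1(Z)^n\to\pi_1(\Sigma^+)^n$. So it is injective exactly when $K_n(Z)=1$ and $Z$ is $\pi_1$-injective. By \cite[Thm.~1.17]{An}, $K_n(Z)=1$ exactly when $Z$ is a solid block.

Now let $\Sigma$ be flat, and replace $\Sigma^+$ by the surface $M$ of Section~\ref{ssec:blocks}.

\emph{Case 1: $Z$ is a block.} It is flat, so we may drop its whiskers and regard it as a subsurface. If no component of $\overline{M\setminus Z}$ is a disc, then $Z$ is $\pi_1$-injective, and $\PB_n(Z)$ embeds by Proposition~\ref{prop:facts}(iv). If some component is a disc, its boundary is essential in $Z$, because $M\not\cong S^2$. Then $Z$ is not $\pi_1$-injective, and one strand running round this curve gives a non-trivial element of the kernel.

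\emph{Case 2: $Z$ has an essential node.} A thick direction at a node of $Z$ is a sector in $M$. We can resolve it inside $M$ by drawing its apex back along the bisector. Shrinking the new edge again is a homotopy from the embedding $Z'\to M$ to $q$, through maps which are injective until the last moment. It gives a homotopy from each lifted braid to the original one. Hence we may replace $Z$ by a simple complex in $M$.

Suppose that this complex has an inner chain $e$, as it does whenever a resolution was needed. In $M$, both $\tau_v$ and $\rho\tau_w\rho^{-1}$ are half twists about the segment of $e$ joining the two strands. So one of the two shuffles across $e$ is trivial in $\PB_n(M)$. It is non-trivial in $\PB_n(Z)$ by \eqref{eq:dual}.

If there is no inner chain, then $Z$ is a star $\sfS_k$ with $k\geq3$. Let $D$ be a disc neighbourhood of it. The free group $\PB_n(\sfS_k)$ maps onto $\PB_n(D)$, which embeds in $\PB_n(M)$. Now $\PB_n(D)$ is not free for $n\geq3$, and $\PB_2(D)\cong\Z$. By Proposition~\ref{prop:facts}(ii), the map is injective exactly when $n=2$ and $k=3$.
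\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
If (E1) holds, resolving $X$ changes neither $j_*$ nor the pieces. By Propositions~\ref{prop:ltg} and~\ref{prop:piece}, $j_*$ is then injective if and only if (E2) holds.

Suppose that (E1) fails at $(v,L)$. Choose a small star $\sfS_4\subseteq Y$ at $v$ with arms in four different directions of $Y$, exactly two of them inside $L$. The pair $\sfS_4\subseteq Y$ satisfies (E1), and its pieces are arcs. By the case just proved, $\PB_n(\sfS_4)$ embeds in $\PB_n(Y)$.

Resolving $(v,L)$ shows that $\PB_n(\sfS_4)\to\PB_n(X)$ factors through $q^*\colon\PB_n(\sfS_4)\to\PB_n(\sfH)$. For $n=2$ this is a surjection from a free group of rank $5$ to one of rank $3$, so it has a kernel. Parking strands at a tip gives a kernel for every $n$. Thus $j_*$ is not injective.
\end{proof}

\section{Characterisation of left exactness}\label{sec:left}

Write $[a]$ for the component of $\sfF_X$ containing an attachment $a$. A \emph{selection} assigns to each exposed attachment $a$ an interior attachment $f(a)$ of the same surface, in such a way that the edges $[a][f(a)]$ form a forest on $\pi_0(\sfF_X)$. Loops and repeated edges count as cycles.

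\begin{lemma}\label{lem:rado}
A selection exists if and only if \eqref{star} holds.
\end{lemma}

\begin{proof}
A forest with $|I|$ edges has more than $|I|$ vertices, so \eqref{star} is necessary.

Rado's theorem \cite{Rad} says that finitely many subsets of a matroid have independent distinct representatives if the union of any $m$ of them has rank at least $m$. Apply it, in the graphic matroid, to the sets $E_a$ of edges available to $a$. Each $E_a$ is a connected graph with vertex set $R(a)$. By \eqref{star}, a component of $\bigcup_{a\in I}E_a$ made of $m$ of these sets has rank at least $m$. Summing over the components verifies the hypothesis.
\end{proof}

\begin{proposition}\label{prop:suff}
If \eqref{star} holds, the tree $\sfT$ of Section~\ref{ssec:XT} can be chosen so that $\PB_n(X_\sfT)\to\PB_n(X)$ is injective.
\end{proposition}

\begin{proof}
The complex $X_\sfT$ contains a neighbourhood of each node, so it satisfies (E1). Its pieces are contractible blocks, and those in flat components are flat. By Theorem~\ref{thm:emb}, we need only make the pieces in solid components solid.

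\emph{Step 1: surfaces.} Fix a selection. It need not be realisable by disjoint trees in the surfaces, so we modify it one surface at a time. Let $\Sigma$ have $k\geq1$ exposed attachments. Draw a \emph{comb} in $\Sigma$: an interior arc, the spine, joined to these attachments by disjoint teeth. Number the attachments $a_1,\dots,a_k$ along the spine.

Delete the $k$ edges $[a_i][f(a_i)]$ from the forest, and call the components of what remains \emph{classes}. The deleted edges form a forest on the classes, so the attachments of $\Sigma$ meet at least $k+1$ classes. Suppose that the $a_i$ meet $s$ classes. Then at least $k+1-s$ classes contain an interior attachment of $\Sigma$ but no $a_i$.

The pairs $a_ia_{i+1}$ connect the $s$ classes. Keep $s-1$ pairs that form a spanning tree on them, and delete the spine segments of the other pairs. The comb falls into $k+1-s$ subcombs. Assign to these interior attachments from distinct classes containing no $a_i$, and redefine $f(a_i)$ to be the attachment assigned to the subcomb of $a_i$. The $k$ new edges connect $k+1$ classes, so we have a selection again.

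Homeomorphisms of $\Sigma$ fixing the boundary act transitively on tuples of distinct interior points. We may therefore move the subcombs so that each passes through its assigned interior attachment and through no other.

\emph{Step 2: other thick components.} Suppose that $\Sigma$ is not a surface, and let $U$ be a component of its set of surface points. Follow a gallery from $U$ towards an edge lying in three or more triangles. The first such edge encountered borders a triangle of $U$. Adjoin a short segment of it to $U$ as boundary, along this triangle. In the resulting connected surface, join all the attachments in $U$ to the segment by disjoint arcs. Use disjoint segments for different $U$.

\emph{Step 3: the tree.} Since $f$ is a selection, the union of $\Phi$, the subcombs and these arcs is a forest in $B$. Subdivide, and extend it to a maximal tree $\sfT$. If $X$ has a node, every piece of $X_\sfT$ contains an attachment, and so contains any subcomb or arc through it. If $X$ has no node, the only piece contains all the vertices. In both cases a piece in a solid component contains a neighbourhood in $\Sigma^+$ of an interior attachment or of a non-surface point. Such a piece is solid.
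\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}\textup{(ii)}]
Sufficiency is Proposition~\ref{prop:suff}. Conversely, let $X_0$ be contractible, with $N(X_0)=\ker\theta$ and $j_*$ injective. Then $X_0$ satisfies (E1), by Theorem~\ref{thm:emb} or because it is an arc. We may therefore assume that $X$ is simple.

We construct a selection. If an exposed attachment $a$ ends a pendant chain, then $[a]$ contains no other attachment. Any choice of $f(a)$ then gives an edge lying on no cycle.

Suppose that $a$ ends an inner chain. Then $a$ is a leaf of $\Gamma_X$, so this chain belongs to $\Phi$. The group $\ker\theta$ contains shuffles across all chains of $\Phi$. In particular it is non-trivial, so $X_0$ contains a tripod. By Lemma~\ref{lem:force}(i), $X_0$ contains all chains of $\Phi$, and the piece at $a$ is not an arc. By Theorem~\ref{thm:emb} this piece is a solid block. Since it lies in a surface with whiskers, it contains the whisker of an interior attachment, which we take as $f(a)$.

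Suppose that an edge $[a][f(a)]$ lies on a cycle. Realise the edges of the cycle by paths in the pieces, and join these by paths in $\Phi$. The resulting loop in $X_0$ crosses the chain ending at $a$ exactly once, because $a$ is a leaf of $\Phi$ and belongs to only one edge. It is therefore not null-homologous in $X$, which contradicts the contractibility of $X_0$. So $f$ is a selection, and \eqref{star} holds by Lemma~\ref{lem:rado}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}\textup{(iii)}]
On each surface with $k\geq1$ exposed attachments, attach whiskers at $k$ new interior points. Call the result $\widehat X$. Each new whisker is a new component of the free part, so $\widehat X$ satisfies \eqref{star}.

The affected thick components were already solid. Hence $\PB_n(X)\to\PB_n(\widehat X)$ is injective by Theorem~\ref{thm:emb}, and it is onto by Proposition~\ref{prop:facts}(iii). Finally, $F_n(\widehat X;S)$ deformation retracts onto $F_n(X;S)$, so $\theta$ is unchanged.
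\end{proof}

\section{Families of witnesses}\label{sec:und}

In this section $n=2$. Let $\sfT$ be a finite tree with root $o$, and let $\mathcal P$ be a set of pairs of distinct vertices. Attach three leaves at every vertex of $\sfT$ to obtain a tree $X$ with $\Gamma_X=\sfT$. For $(p,q)\in\mathcal P$, let $\sfH_{pq}\subseteq X$ be the path from $p$ to $q$ with two of these leaves at each end. Let $N\subseteq\PB_2(X)=K_2(X)$ be normally generated by the braids of the $\sfH_{pq}$ and of small star neighbourhoods of all the nodes. Write $p\wedge q$ for the last common vertex of the paths from $o$ to $p$ and to $q$.

\begin{lemma}\label{lem:W}
The group $\PB_2(X)/N$ is isomorphic to a subgroup of index two in
\[
W(\sfT,\mathcal P)=\bigl\langle s_v\ (v\text{ a vertex of }\sfT)\bigm|s_v^2=1,\ \ s_q=s_{p\wedge q}\,s_p\,s_{p\wedge q}\ \text{ for }(p,q)\in\mathcal P\bigr\rangle.
\]
\end{lemma}

\begin{proof}
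Let $C$ be the set of midpoints of the edges of $\sfT$. By Proposition~\ref{prop:cut}, killing the stars gives $Q=\pi_1F_2(X;C)=\pi_1F_2(\sfT;C)$. Move the two points towards each other at equal speeds until they lie in one closed edge $e$, and then push away from the centre of the square $e\times e$. This deformation retracts $F_2(\sfT;C)$ onto the union of the boundaries of these squares, which is $\sfT$ with every edge doubled.

For an oriented path $w$ in $\sfT$, let $w^i$ be its lift in which strand $i$ crosses each edge first. Reversing a motion changes the leading strand, so $(w^{-1})^1=(w^2)^{-1}$. Collapse the lifts $e^1$ of the edges oriented away from $o$. Then $Q$ is free on the elements $u_v=[o,v]^2$ for $v\neq o$; put $u_o=1$.

By Proposition~\ref{prop:cut}, $\PB_2(\sfH_{pq})$ is normally generated by the braids of its two tripods and one shuffle. In $Q$ the tripod braids are trivial, and the shuffle is $w^1(w^{-1})^1=w^1(w^2)^{-1}$ for $w=[p,q]$. With $m=p\wedge q$, we have $w^1=u_p^{-1}u_m$ and $w^2=u_m^{-1}u_q$. So $\PB_2(X)/N$ is the quotient of $Q$ by the relations
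\[
u_q=u_mu_p^{-1}u_m .
\]
Inverting every generator $u_v$ preserves these relations, and so defines an action of $\Z/2=\langle s\rangle$. In the generators $s_v=u_vs$, the semidirect product has the stated presentation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:und}]
Consider finite presentations whose generators $g_0,\dots,g_k$ are declared to be involutions and whose other relations have the form $g_c=wg_dw^{-1}$, for words $w$.

\emph{Step 1: every such group is effectively some $W(\sfT,\mathcal P)$.} Adding generators for the intermediate conjugates, we may assume that each $w$ is a single generator $g_a$. Start with children $v_0,\dots,v_k$ of the root. The pair $(o,v_0)$ imposes $s_o=s_{v_0}$. For any vertices $y,z\neq o$ we can impose $s_y=s_z$ by adding a new child $r$ of $o$ and the pairs $(r,y)$ and $(r,z)$; the new generator $s_r$ is then redundant. For each relation $g_c=g_ag_dg_a$, add a child $m$ of $o$ with two children $p,q$. Add the pair $(p,q)$, and identify $s_m,s_p,s_q$ with $s_{v_a},s_{v_d},s_{v_c}$ respectively.

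\emph{Step 2: it is undecidable whether such a group has order two.} By the Adian--Rabin theorem \cite{Rab}, triviality of a finitely presented group $A$ is undecidable. Since abelianisations are computable, this remains true for perfect $A$. For such $A$, the wreath product $E=(A\times A)\rtimes\Z/2$ is normally generated by the swap $g_0$. By enumeration we find finitely many conjugates $g_0,\dots,g_k$ that generate $E$. Tietze moves then give a presentation on these generators, consisting of the relations $g_i^2=1$, relations $g_i=w_ig_0w_i^{-1}$, and finitely many further relators $r$.

Replace each further relator $r$ by the relations $g_i=rg_ir^{-1}$ for all $i$. The resulting group $W$ is of the required form and is a central extension of $E$. If $A\neq1$, then $|W|>2$. If $A=1$, then $W$ is a central extension of a cyclic group, hence abelian. All the $g_i$ then coincide, and $|W|=2$.

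By Step 1 and Lemma~\ref{lem:W}, we have constructed from $A$ a tree and a family of subtrees for which $N=K_2(X)$ if and only if $A$ is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{An} B.~H.~An, \emph{Extending Goldberg's exact sequence to braid groups of graphs and simplicial complexes}, arXiv:2608.14350 (2026).

\bibitem{AP} B.~H.~An and H.~W.~Park, \emph{On the structure of braid groups on complexes}, Topology Appl. \textbf{226} (2017), 86--119.

\bibitem{BF} K.~Barnett and M.~Farber, \emph{Topology of configuration space of two particles on a graph, I}, Algebr. Geom. Topol. \textbf{9} (2009), 593--624.

\bibitem{CL} S.~Chettih and D.~L\"utgehetmann, \emph{The homology of configuration spaces of trees with loops}, Algebr. Geom. Topol. \textbf{18} (2018), 2443--2469.

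\bibitem{Gol} C.~H.~Goldberg, \emph{An exact sequence of braid groups}, Math. Scand. \textbf{33} (1973), 69--82.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, \emph{Decomposition of finite graphs into forests}, J. London Math. Soc. \textbf{39} (1964), 12.

\bibitem{PR} L.~Paris and D.~Rolfsen, \emph{Geometric subgroups of surface braid groups}, Ann. Inst. Fourier \textbf{49} (1999), 417--472.

\bibitem{Rab} M.~O.~Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. \textbf{67} (1958), 172--194.

\bibitem{Rad} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
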